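\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\U}{\bm{U}}
\newcommand{\be}{\bm{e}}
\newcommand{\ob}{\overline{\bm{e}}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bga}{\bm{\gamma}}
\newcommand{\I}{{\bf I}}
\newcommand{\tr}{^{\rm T}}
\newcommand{\sR}{\mathsf{R}}
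\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\p}{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The sharp error of the slender body approximation for a rigid loop sedimenting in Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error made by nonlocal slender body theory in the velocity of a rigid closed fiber of radius $\epsilon$ sedimenting in Stokes flow. Mori and Ohm proved an \emph{a posteriori} bound of order $\epsilon^{1/2}\abs{\log\epsilon}^{3/2}$, assuming that the regularized slender body equations have a solution. For standard regularizations and any embedded centerline of bounded curvature, we show that these equations are well-posed and prove an \emph{a priori} bound of order $\epsilon^2\abs{\log\epsilon}^2$. We compute the leading term of the error and show that it never vanishes, so this rate is exact for every fiber and every nonzero load. The same asymptotics hold with no regularization, for all small radii outside a set of finite logarithmic measure.
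\end{abstract}

\section{Introduction}
The rate at which a rigid particle settles in a viscous fluid is found by solving the Stokes equations in its exterior. We study this problem for a thin closed fiber. Let $\Sigma_\epsilon$ be the tube of radius $\epsilon$ about a closed curve $\X:\T=\R/\Z\to\R^3$ parameterized by arclength (see Section \ref{geometry}). Put $\Omega_\epsilon=\R^3\setminus\overline{\Sigma_\epsilon}$ and $\Gamma_\epsilon=\p\Sigma_\epsilon$. With stress tensor $\bm\sigma=\nabla\bu+\nabla\bu\tr-p\I$ and normal $\bn$ pointing into the fiber, the equations are
\begin{equation}\label{rigid}
\begin{gathered}
-\Delta\bu+\nabla p=0,\quad \div\bu=0\ \text{ in }\Omega_\epsilon,\qquad \bu=\bv^{\rm r}+\bom^{\rm r}\times\bx\ \text{ on }\Gamma_\epsilon,\qquad \bu\to0\ \text{ at }\infty,\\
\int_{\Gamma_\epsilon}\bm\sigma\bn\,dS=\bm F,\qquad \int_{\Gamma_\epsilon}\bx\times(\bm\sigma\bn)\,dS=\bm T .
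\end{gathered}
\end{equation}
Write $V=(\bv,\bom)$ for velocities and $W=(\bm F,\bm T)$ for loads. Then $W=\sR^{\rm r}V^{\rm r}$, where the $6\times6$ \emph{resistance matrix} $\sR^{\rm r}$ is symmetric and positive definite \cite{weinberger}. In the mobility problem, $W$ is given and $V^{\rm r}$ is sought.

Since resolving $\Gamma_\epsilon$ is expensive, simulations often use the slender body theory of Keller and Rubinow \cite{KR} and Johnson \cite{johnson}. Let
\[
\be=\X',\qquad \bk=\X'',\qquad P=\I+\be\be\tr,\qquad S(\bx)=\frac{\I}{\abs{\bx}}+\frac{\bx\bx\tr}{\abs{\bx}^3},\qquad L=\abs{\log\epsilon}.
\]
The theory assigns to a line force density $\bff$ the centerline velocity $\A_\epsilon\bff$, where
\begin{equation}\label{SBT}
8\pi\A_\epsilon\bff(s)=\Big[\I-3\be\be\tr-2P\log\frac{\pi\epsilon}{4}\Big]\bff(s)+\int_\T\Big[S(\bm R)\bff(s')-\frac{\pi P(s)\bff(s)}{\abs{\sin\pi(s-s')}}\Big]ds'
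\end{equation}
and $\bm R=\X(s)-\X(s')$. The rigid slender body approximation consists of finding $\bff^{\rm s}$ and $V^{\rm s}$ with
\begin{equation}\label{SBrigid}
(\A_\epsilon+r_\epsilon)\bff^{\rm s}=\bv^{\rm s}+\bom^{\rm s}\times\X,\qquad \int_\T\bff^{\rm s}\,ds=\bm F,\qquad\int_\T\X\times\bff^{\rm s}\,ds=\bm T.
\end{equation}
The regularization $r_\epsilon$ is added because the spectrum of $\A_\epsilon$ crosses zero at wavenumbers of order $1/\epsilon$, as was found for lines and circles in \cite{gotz,SU}. A standard choice is the $\delta$-regularization of Shelley--Ueda and Tornberg--Shelley \cite{SU,TS}, which we take in the form
\begin{equation}\label{delta}
8\pi(\A_\epsilon+r_\epsilon)\bff(s)=\big[\I-3\be\be\tr+2P\log\delta\big]\bff(s)+\int_\T\frac{\I+\bm R\bm R\tr/\abs{\bm R}^2}{(\abs{\bm R}^2+\delta^2\epsilon^2)^{1/2}}\,\bff(s')\,ds'.
\end{equation}

Mori and Ohm \cite{MOrigid} proved that if $\X\in C^3$ and \eqref{SBrigid} has a solution $\bff^{\rm s}\in C^1$, then
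\begin{equation}\label{old}
\abs{V^{\rm r}-V^{\rm s}}\le C\Big(\epsilon^{1/2}L^{3/2}\big(\norm{\bff^{\rm s}}_{C^1}+\abs W\big)+\epsilon^{-1/2}\norm{r_\epsilon\bff^{\rm s}}_{L^2}\Big).
\end{equation}
They left open the solvability of \eqref{SBrigid}, an \emph{a priori} bound, and the correct power of $\epsilon$. Their proof rests on the estimate of order $\epsilon L^{3/2}$ that Mori, Ohm and Spirn \cite{MOS} obtained for a prescribed force density. Second order accuracy is predicted by the formal asymptotics of \cite{JW,johnson}, and rates slightly below two were measured in \cite{mitchell}. It was proved for a straight periodic fiber in \cite{MOinverse}, by an explicit spectral computation which also identified the threshold $\delta>\sqrt e$. For curved rigid filaments, H\"ofer, Prange and Sueur \cite{HPS} obtained the leading term of $\sR^{\rm r}$ in powers of $1/L$, and Ohm \cite{ohm} analyzed the exact force-to-velocity map as a perturbation of the straight one. We know of no earlier second order estimate for \eqref{SBrigid}.

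The aim of this paper is to settle the three open points. Let $\ip{\cdot,\cdot}$ and $\norm\cdot$ be the inner product and norm of $L^2(\T)$. We call $r_\epsilon$ \emph{admissible} if $\A_\epsilon+r_\epsilon$ is bounded, symmetric and invertible on $L^2(\T)$ and, with $c_r$ independent of $\epsilon$,
\begin{equation}\label{adm}
\norm{(\A_\epsilon+r_\epsilon)^{-1}}\le c_r,\qquad \norm{r_\epsilon\bg}\le c_r\epsilon\norm{\bg}_{H^1},\qquad \abs{\ip{\bg,r_\epsilon\bg}}\le c_r\epsilon^2L\norm{\bg}_{H^1}^2 .
\end{equation}
In Section \ref{regs} we prove that \eqref{delta} is admissible for every $\delta>\sqrt e$ and every centerline, as is the model of \cite{ACOOT}. Given $V=(\bv,\bom)$, set
\begin{equation}\label{gb}
\U=\bv+\bom\times\X,\qquad \bga=\tfrac32(\U\cdot\be)\,\bk,\qquad \beta=\tfrac12(\be\times\bk)\cdot\U-\bom\cdot\be,
\end{equation}
and define symmetric matrices $\sR_0$ and $\sQ$, both independent of $\epsilon$, by
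\begin{equation}\label{RQ}
V\cdot\sR_0V=4\pi\ip{\U,P^{-1}\U},\qquad V\cdot\sQ V=2\pi\norm{\bga}^2+4\pi\norm{\beta}^2 .
\end{equation}
Remainders are measured by the quantity $\tau_\epsilon$ of \eqref{tau}. It is bounded in terms of the maximal curvature, it tends to zero with $\epsilon$, and it is $O(1/L)$ if $\X\in C^3$.

\begin{theorem}\label{main}
Let $\Sigma_\epsilon$ be as in Section \ref{geometry}, let $r_\epsilon$ be admissible, and let $\epsilon\le\epsilon_0$. For each $\bm F,\bm T\in\R^3$, problem \eqref{SBrigid} has a unique solution with $\bff^{\rm s}\in L^2(\T)$. It satisfies $\norm{\bff^{\rm s}}\le C\abs W$ and
\begin{equation}\label{apriori}
\abs{\bv^{\rm r}-\bv^{\rm s}}+\abs{\bom^{\rm r}-\bom^{\rm s}}\le C\epsilon^2\abs{\log\epsilon}^2\big(\abs{\bm F}+\abs{\bm T}\big).
\end{equation}
More precisely, $W=\sR^{\rm s}V^{\rm s}$ for a symmetric matrix $\sR^{\rm s}$, and
\begin{equation}\label{exact}
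\sR^{\rm r}-\sR^{\rm s}=\epsilon^2\big(\sQ+O(\tau_\epsilon)\big),\qquad V^{\rm s}-V^{\rm r}=\epsilon^2\abs{\log\epsilon}^2\big(\sR_0^{-1}\sQ\,\sR_0^{-1}+O(\tau_\epsilon)\big)W .
\end{equation}
The matrix $\sQ$ is positive definite for every centerline. The constants and $\epsilon_0$ depend only on $c_\Gamma$, $\kappa_{\max}$ and $c_r$.
\end{theorem}

Here $c_\Gamma$ and $\kappa_{\max}$ are the chord-arc and curvature bounds in \eqref{geo}. By \eqref{exact}, the reverse of \eqref{apriori} also holds for small $\epsilon$, with a constant depending on the curve. Thus neither the power nor the logarithm can be improved for any fiber. Slender body theory underestimates the dissipation of every rigid motion of a thin loop, and adding $\epsilon^2\sQ$ to $\sR^{\rm s}$ removes the leading error. For instance, the speed of a circle settling along its axis is overestimated by $(\frac\pi4+o(1))\epsilon^2L^2\abs{\bm F}$.

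If nothing is assumed about $r_\epsilon$, we obtain the following replacement for \eqref{old}.

\begin{theorem}\label{post}
Let $\epsilon\le\epsilon_0$, let $r_\epsilon$ be arbitrary, and suppose that $\bff^{\rm s}\in H^1(\T)$ and $V^{\rm s}$ solve \eqref{SBrigid}. Then
\[
\abs{V^{\rm r}-V^{\rm s}}\le C\Big(\epsilon^2\abs{\log\epsilon}^2\abs W+\epsilon^2\norm{\bff^{\rm s}}_{H^1}+\norm{r_\epsilon\bff^{\rm s}}_{H^{-1}}\Big),
\]
where $C$ and $\epsilon_0$ depend only on $c_\Gamma$ and $\kappa_{\max}$.
\end{theorem}

Finally, for most radii no regularization is needed.

\begin{theorem}\label{unreg}
Let $r_\epsilon=0$ and fix a centerline as in Section \ref{geometry}.
\begin{enumerate}
\item[(a)] There is a set $\mathcal Z\subset(0,\epsilon_0]$, with $\int_{\mathcal Z\cap(0,\epsilon)}dt/t\le C\abs{\log\epsilon}^{-1/2}$ for all $\epsilon\le\epsilon_0$, such that for $\epsilon\in(0,\epsilon_0]\setminus\mathcal Z$ problem \eqref{SBrigid} has a unique solution with $\bff^{\rm s}\in H^1(\T)$. For these $\epsilon$, \eqref{apriori} holds, and \eqref{exact} holds with $\tau_\epsilon+L^{-1/2}$ in place of $\tau_\epsilon$.
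\item[(b)] An exceptional set is unavoidable: along some sequence $\epsilon\to0$, problem \eqref{SBrigid} with $W=0$ has a solution $\bff^{\rm s}\ne0$ in $H^1(\T)$.
\end{enumerate}
\end{theorem}

As in \cite{MOrigid}, the fiber is closed and has constant radius. Free ends are not treated here.

\subsection{Outline of the proof of Theorem \ref{main}}
We compare resistance matrices rather than velocity fields, because a variational identity makes the error in the resistance quadratic in the error of a trial field. The first step is to solve $\A_\epsilon\bg=\U$ up to a defect supported at wavenumbers of order $1/\epsilon$ and higher. Approximate inversion of logarithmic operators of this type goes back to work on elliptic problems outside thin tubes; see Maz'ya, Nazarov and Plamenevskii \cite{MNP}.

\begin{lemma}\label{approx}
There is a linear map $V\mapsto\bg\in H^1(\T)$ such that, with $\bd=\U-\A_\epsilon\bg$ and $\bphi=P^{-1}\U$,
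\[
\norm{\bg}_{H^1}+\epsilon^{-1}\norm{\bd}+\epsilon^{-2}\norm{\bd}_{H^{-1}}+\norm{2L\bg-8\pi\bphi}_{L^\infty}\le C\abs V/L .
\]
\end{lemma}

Next we spread $\bg(s)$ uniformly over the boundary of the cross section at $s$. Let $\bu_{\bg}$ be the resulting Stokes flow in all of $\R^3$, and let $\A^\circ_\epsilon\bg(s)$ be its mean over that same circle. (A formal derivation of slender body theory from such surface distributions is given in \cite{KL}.) In Section \ref{variational} we show that
\begin{equation}\label{identity}
V\cdot\sR^{\rm r}V=2\ip{\bg,\U}-\ip{\bg,\A^\circ_\epsilon\bg}+\D(\bw),\qquad \bw=(\bu_{\bg}-\bv-\bom\times\bx)\big|_{\Sigma_\epsilon},
\end{equation}
where $\D(\bw)$ is the least energy of a divergence-free extension of $\bw$. The last two terms are handled by the next two lemmas.

\begin{lemma}\label{ring}
For every $\bg\in H^1(\T)$,
\[
\norm{(\A^\circ_\epsilon-\A_\epsilon)\bg}\le C\epsilon\norm{\bg}_{H^1},\qquad \abs{\ip{\bg,(\A^\circ_\epsilon-\A_\epsilon)\bg}}\le C\epsilon^2L\norm{\bg}_{H^1}^2.
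\]
\end{lemma}

\begin{lemma}\label{gap}
If $\bg$ is given by Lemma \ref{approx}, then $\D(\bw)=\epsilon^2\big(V\cdot\sQ V+O(\tau_\epsilon)\abs V^2\big)$.
\end{lemma}

The proof of Lemma \ref{gap} explains \eqref{RQ}. On each cross section, $\bw$ is close to an axial shear $\bga$ plus a spin $\beta$. A rigid fiber must cancel both, and slender body theory omits the cost of doing so. Sharpness then follows from a geometric fact.

\begin{lemma}\label{positive}
If $\bga=0$ and $\beta=0$ almost everywhere, then $V=0$.
\end{lemma}

Section \ref{prelim} fixes the framework. Lemmas \ref{approx}, \ref{ring} and \ref{gap} are proved in Sections \ref{sec:approx}, \ref{sec:ring} and \ref{sec:gap}, and Lemma \ref{positive} in the appendix. Section \ref{sec:proofs} deduces Theorems \ref{main} and \ref{post}. Section \ref{regs} verifies admissibility and proves Theorem \ref{unreg}.

\section{Geometry and variational framework}\label{prelim}
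\subsection{Slender body geometry}\label{geometry}
We assume that $\X\in W^{2,\infty}(\T;\R^3)$, $\abs{\X'}=1$, $\abs{\X}\le1$, and
\begin{equation}\label{geo}
\abs{\X(s+h)-\X(s)}\ge c_\Gamma\abs h\quad(\abs h\le\tfrac12),\qquad \abs{\bk}\le\kappa_{\max}\ \text{ a.e.}
\end{equation}
Throughout, $C$, the constants in $O(\cdot)$, and the small numbers $r_0,h_0,\epsilon_0$ depend only on $c_\Gamma$, $\kappa_{\max}$, and the regularization when one is present. We always take $\epsilon\le\epsilon_0$. Define
\begin{equation}\label{tau}
\mu(h)=\sup_{\abs t\le h}\norm{\bk(\cdot+t)-\bk},\qquad \tau_\epsilon=\frac1L\Big(1+\int_\epsilon^{1/2}\mu(h)\frac{dh}h\Big).
\end{equation}
The properties of $\tau_\epsilon$ stated earlier hold because $\mu\le2\kappa_{\max}$ and $\mu(0+)=0$, while $\mu(h)\le h\norm{\X'''}$ if $\X\in C^3$.

Parallel transport followed by a uniform twist gives a periodic $3\times2$ matrix $E(s)$ with $\abs{E'}\le C$, whose columns are an orthonormal basis of $\be(s)^\perp$. The formula $\bx=\X(s)+E(s)y$, $y\in\R^2$, $\abs y<r_0$, defines bi-Lipschitz coordinates on a neighborhood of the curve. In these coordinates $\abs y$ is the distance to the curve, and $\Sigma_\epsilon=\{\abs y<\epsilon\}$. For a vector field $\bz$ with Jacobian matrix $\nabla\bz$,
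\begin{equation}\label{coords}
d\bx=(1-\bk\cdot Ey)\,dy\,ds,\qquad \nabla\bz\,E=\nabla_y\bz,\qquad \abs{\nabla\bz\,\be}\le C\big(\abs{\p_s\bz}+\abs y\abs{\nabla_y\bz}\big).
\end{equation}
We write chords as
\[
\X(s+h)-\X(s)=h\,\ob_h(s),\qquad \ob_h(s)=\int_0^1\be(s+th)\,dt .
\]
Thus $c_\Gamma\le\abs{\ob_h}\le1$ and $\abs{\ob_h-\be}\le C\abs h$. When Taylor expanding $S$ or its derivatives between points of the shell $\{c_\Gamma\le\abs{\bx}\le1\}$, we use a fixed smooth extension from that shell.

\subsection{Variational form of \eqref{rigid}}\label{variational}
Let $\mathcal H$ be the space of divergence-free $\bz\in L^6(\R^3)$ with $\nabla\bz\in L^2(\R^3)$, and put
\[
\D(\bw)=\inf\big\{\norm{\nabla\bz}_{L^2(\R^3)}^2:\ \bz\in\mathcal H,\ \bz=\bw\text{ in }\Sigma_\epsilon\big\}.
\]
On $\mathcal H$ the Dirichlet integral equals the viscous dissipation. The minimum dissipation principle \cite{HP,weinberger} therefore reads $V\cdot\sR^{\rm r}V=\D(\bv+\bom\times\bx)$.

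Let $d\zeta$ be the uniform probability measure on the unit circle in $\R^2$, and write $[\bz](s)=\int\bz(\X(s)+\epsilon E(s)\zeta)\,d\zeta$. For $\bg\in L^2(\T)$ define
\[
\bu_{\bg}(\bx)=\frac1{8\pi}\int_\T\int S\big(\bx-\X(s')-\epsilon E(s')\zeta\big)\bg(s')\,d\zeta\,ds',\qquad \A^\circ_\epsilon\bg=[\bu_{\bg}].
\]
This is a single layer potential with density in $L^2(\Gamma_\epsilon)$. Hence $\bu_{\bg}\in\mathcal H$ and $\int\nabla\bu_{\bg}:\nabla\bz=\ip{\bg,[\bz]}$ for all $\bz\in\mathcal H$. If $\bz=\bv+\bom\times\bx$ in $\Sigma_\epsilon$, then $[\bz]=\U$, so
\[
\norm{\nabla\bz}_{L^2(\R^3)}^2=2\ip{\bg,\U}-\ip{\bg,\A^\circ_\epsilon\bg}+\norm{\nabla(\bu_{\bg}-\bz)}_{L^2(\R^3)}^2 .
\]
Taking the infimum over $\bz$ proves \eqref{identity}.

\subsection{Important inequalities}
We denote frequencies by $\xi\in2\pi\Z$ and the Fourier multiplier with symbol $m(\xi)$ by $m(D)$. We set $\ip\xi=1+\abs\xi$ and $\norm f_{H^a}=\norm{\ip D^af}$. We use freely that $H^1(\T)$ is an algebra, that $H^{3/4}(\T)\subset L^\infty$, and that
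\begin{equation}\label{diffs}
\norm{f(\cdot+h)-f}\le\abs h\norm{f'},\qquad \norm{f(\cdot+h)+f(\cdot-h)-2f}_{H^{-1}}\le h^2\norm{f'}.
\end{equation}
For $0<\eta<1/4$, let $M_\eta f(s)=\int_{\eta<\abs h<1/2}f(s+h)\,dh/\abs h$.

\begin{lemma}\label{logs}
\begin{enumerate}
\item[(a)] If $\chi(t)$ is $\cos t$, $\sin t/t$ or $2(1-\cos t)/t^2$, then, uniformly in $\eta$ and $\xi$,
\[
2\int_\eta^{1/2}\chi(\xi h)\frac{dh}h=2\log_+\frac1{\eta\ip\xi}+O(1).
\]
The first choice of $\chi$ gives the symbol of $M_\eta$.
\item[(b)] $\norm{M_\eta(af)-aM_\eta f}\le\min\{\norm{a'}_{L^\infty}\norm f,\ \norm{a'}\norm f_{L^\infty}\}$.
\item[(c)] If $f=\bk$ or $f=(P^{-1})'$, then $\norm{M_\epsilon f-2Lf}\le CL\tau_\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), split the integral at $h=1/\abs\xi$. In each case $\chi(t)=1+O(t^2)$, and $\int_a^b\chi(t)\,dt/t$ is bounded for $1\le a\le b$. Part (b) follows from Minkowski's inequality. For (c), use $M_\epsilon1=2L+O(1)$ and $\norm{f(\cdot+h)-f}\le C(\abs h+\mu(\abs h))$, noting that $P^{-1}=\I-\frac12\be\be\tr$.
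\end{proof}

The next lemma says that a uniform force on a straight cylinder moves the enclosed fluid rigidly.

\begin{lemma}\label{straight}
Fix $s$ and let $\bz_0=E(\epsilon\zeta-y)$. If $\abs y\le\epsilon$, then
\[
\int_{-H}^H\int S(h\be+\bz_0)\,d\zeta\,dh=\I-3\be\be\tr+2P\log\frac{2H}\epsilon+o(1)\qquad(H\to\infty).
\]
If $\abs y<\epsilon$, then $\int_\R\int\nabla S(h\be+\bz_0)\,d\zeta\,dh=0$.
\end{lemma}
\begin{proof}
Direct integration gives
\[
\int_{-H}^HS(h\be+\bz_0)\,dh=2P\log\frac{2H}{\abs{\bz_0}}-2\be\be\tr+\frac{2\bz_0\bz_0\tr}{\abs{\bz_0}^2}+o(1).
\]
The mean of $\log\abs{\bz_0}$ over $\zeta$ is $\log\epsilon$. In complex notation, the trace-free part of $2\bz_0\bz_0\tr/\abs{\bz_0}^2$ in the normal plane is represented by $(\epsilon\zeta-y)/(\epsilon\bar\zeta-\bar y)=\zeta(\epsilon\zeta-y)/(\epsilon-\bar y\zeta)$. This is holomorphic in the unit disk and vanishes at $\zeta=0$, so it has mean zero. The mean of $2\bz_0\bz_0\tr/\abs{\bz_0}^2$ is thus $\I-\be\be\tr$, which proves the first formula. Differentiating in $y$ gives the second formula for normal derivatives. For the derivative along $\be$, the integrand is a derivative in $h$.
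\end{proof}

The last two lemmas are versions, for centerlines of bounded curvature, of facts used in \cite{MOrigid,MOS}. They are proved in the appendix.

\begin{lemma}\label{rigidnorm}
We have $\abs V\le C\norm{\U}$ and $\norm{\U}_{H^2}\le C\abs V$.
\end{lemma}

\begin{lemma}\label{bog}
Let $G_\epsilon=\{\epsilon<\abs y<r_0\}$. Every $q\in L^2(G_\epsilon)$ of mean zero is the divergence of some $\bz\in H^1_0(G_\epsilon)$ with $\norm{\nabla\bz}_{L^2}\le C\norm q_{L^2}$.
\end{lemma}

\section{Proof of Lemma \ref{approx} and a corollary}\label{sec:approx}
Since $\int_{\eta<\abs h<1/2}\pi\abs{\sin\pi h}^{-1}dh=2\log\cot(\pi\eta/2)$, for $\bff\in H^1$ we may rewrite \eqref{SBT} as
\begin{equation}\label{limit}
8\pi\A_\epsilon\bff=\lim_{\eta\to0}\Big\{\Lambda_\eta\bff+\int_{\eta<\abs h<1/2}S(\ob_h)\bff(\cdot+h)\frac{dh}{\abs h}\Big\},\qquad \Lambda_\eta=\I-3\be\be\tr+2P\log\frac{2\eta}\epsilon,
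\end{equation}
with convergence in $L^2$. In particular $\A_\epsilon$ is symmetric on $H^1$.

\begin{lemma}\label{structure}
We have $8\pi\A_\epsilon\bff=2(L-\log\ip D)(P\bff)+B\bff$, where $B$ is independent of $\epsilon$ and has norm at most $C$ on both $L^2$ and $H^1$.
\end{lemma}
\begin{proof}
Because $S(\be)=P$, the expression in braces in \eqref{limit} equals
\[
(M_\eta+2\log\eta+2L)(P\bff)+(\I-3\be\be\tr+2P\log2)\bff+B_\eta\bff,
\]
where
\[
B_\eta\bff(s)=\int_{\eta<\abs h<1/2}\big[S(\ob_h(s))-S(\be(s+h))\big]\bff(s+h)\frac{dh}{\abs h}.
\]
The symbol of $M_\eta+2\log\eta$ converges as $\eta\to0$, and by Lemma \ref{logs}(a) its limit is $-2\log\ip\xi+O(1)$. Multiplication by $\be\be\tr$ is bounded on $H^1$. The bracket in $B_\eta$ is $O(\abs h)$, so $B_\eta$ is uniformly bounded on $L^2$ and converges in norm. It remains to bound $(B_\eta\bff)'$ uniformly in $\eta$.

When the derivative falls on $\bff$ we obtain $B_\eta\bff'$, which is bounded. The remaining term has numerator
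\[
\big\{\nabla S(\ob_h(s))[\ob_h'(s)]-\nabla S(\be(s+h))[\bk(s+h)]\big\}\bff(s+h).
\]
Replacing both arguments of $\nabla S$ by $\be(s)$, and $\bff(s+h)$ by $\bff(s)$, changes this by $O(\abs h\norm{\bff}_{H^1})$ in $L^2$. We are left with $\nabla S(\be)[\bm k]\bff$, where $\bm k=\int_{\eta<\abs h<1/2}(\ob_h'-\bk(\cdot+h))\,dh/\abs h$. The map $\bk\mapsto\bm k$ has symbol
\[
2\int_\eta^{1/2}\Big(\frac{\sin\xi h}{\xi h}-\cos\xi h\Big)\frac{dh}h,
\]
which is bounded by Lemma \ref{logs}(a). So this term has norm at most $C\norm{\bk}\norm{\bff}_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Take $\abs V=1$. Let $C_0=1+2\norm{BP^{-1}}_{H^1\to H^1}$ and $m(\xi)=\max\{2(L-\log\ip\xi),C_0\}$. By a Neumann series, the equation
\begin{equation}\label{qeq}
m(D)\bq+BP^{-1}\bq=8\pi\U
\end{equation}
has a unique solution in $H^1$, and $\norm{\bq}_{H^1}\le16\pi\norm{m(D)^{-1}\U}_{H^1}$. Put $\bg=P^{-1}\bq$. Treating $\ip\xi\le\epsilon^{-1/2}$ and $\ip\xi>\epsilon^{-1/2}$ separately, and using $0\le2L-m\le2\log\ip\xi$, we find
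\begin{equation}\label{mbound}
\frac1{m(\xi)}\le\frac{C\ip\xi^{1/4}}L,\qquad \Big|\frac{2L}{m(\xi)}-1\Big|\le\frac{C\ip\xi}L .
\end{equation}
As $\norm{\U}_{H^2}\le C$, the first bound gives $\norm{\bq}_{H^1}+\norm{\bg}_{H^1}\le C/L$.

By Lemma \ref{structure}, $8\pi\bd=\big(C_0+2\log(\epsilon\ip D)\big)_+\bq$. This symbol is at most $C\epsilon\ip\xi$ and at most $C\epsilon^2\ip\xi^2$, which gives both estimates for $\bd$. Finally,
\[
2L\bq-8\pi\U=8\pi\big(2Lm(D)^{-1}-1\big)\U-2Lm(D)^{-1}B\bg
\]
is $O(1/L)$ in $H^{3/4}$ by \eqref{mbound}, and hence in $L^\infty$.
\end{proof}

\begin{corollary}\label{cor}
The density $\bg$ also satisfies $\norm{M_\epsilon\bg'-8\pi\bphi'}\le C\tau_\epsilon\abs V$.
\end{corollary}
\begin{proof}
Take $\abs V=1$. All errors below are in $L^2$. By Lemma \ref{logs}(a), $M_\epsilon-m(D)$ is bounded, so \eqref{qeq} gives $M_\epsilon\bq'=8\pi\U'+O(1/L)$. Apply Lemma \ref{logs}(b) to $\bg'=P^{-1}\bq'+(P^{-1})'\bq$, and then Lemma \ref{logs}(c):
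\[
M_\epsilon\bg'=P^{-1}M_\epsilon\bq'+\big(M_\epsilon(P^{-1})'\big)\bq+O(1/L)=8\pi P^{-1}\U'+(P^{-1})'\,2L\bq+O(\tau_\epsilon).
\]
Since $2L\bq=8\pi\U+O(1/L)$, the claim follows.
\end{proof}

\section{Ring averaged versus slender body operator}\label{sec:ring}
The second power of $\epsilon$ in Lemma \ref{ring} comes from pairing the points $s+h$ and $s-h$. The resulting second differences are estimated in $H^{-1}$, so bounded curvature suffices.

\begin{lemma}\label{pairing}
Let $0<h\le h_0$, and let $p,p_+,p_-:\T\to\R^k$ satisfy
\[
\abs{p'}\le C,\qquad\abs{p_\pm-p}\le Ch,\qquad\norm{p_++p_--2p}_{H^{-1}}\le Ch^2 .
\]
Let $\Phi$ be a matrix valued function with $\abs\Phi+\abs{\nabla\Phi}\le b_1$ and $\abs{\nabla^2\Phi}\le b_2$ within distance $Ch$ of the range of $p$. Then
\[
\bm Y=\Phi(p_+)\bg(\cdot+h)+\Phi(p_-)\bg(\cdot-h)-2\Phi(p)\bg
\]
satisfies $\norm{\bm Y}\le Cb_1h\norm{\bg}_{H^1}$ and $\abs{\ip{\bg,\bm Y}}\le C(b_1+b_2)h^2\norm{\bg}_{H^1}^2$.
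\end{lemma}
\begin{proof}
The first bound follows from \eqref{diffs}. By Taylor's formula,
\[
\bm Y=\Phi(p)\big(\bg(\cdot+h)+\bg(\cdot-h)-2\bg\big)+\nabla\Phi(p)[p_++p_--2p]\,\bg+O\big((b_1+b_2)h^2\norm{\bg}_{H^1}\big)
\]
in $L^2$. The functions $\bg\tr\Phi(p)$ and $\bg\tr\nabla\Phi(p)\bg$ have $H^1$ norms at most $Cb_1\norm{\bg}_{H^1}$ and $C(b_1+b_2)\norm{\bg}_{H^1}^2$. Pairing them with the second differences gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ring}]
For $h>0$ and $\zeta,\zeta'$ on the unit circle, define
\begin{gather*}
\Delta(\bm R,\bz)=\tfrac12\big(S(\bm R+\bz)+S(\bm R-\bz)\big)-S(\bm R),\qquad \Phi_h(p^1,p^2,p^3)=\Delta\big(hp^1,\epsilon(p^3-p^2)\big),\\
p=(\be,E\zeta,E\zeta'),\qquad p_\pm=\big(\ob_{\pm h},E\zeta,E(\cdot\pm h)\zeta'\big).
\end{gather*}
By \eqref{diffs}, $p$ and $p_\pm$ satisfy the hypotheses of Lemma \ref{pairing}. Let $\bm Y_h$ be the corresponding expression with $\Phi=\Phi_h$. The measure $d\zeta\,d\zeta'$ is invariant under $(\zeta,\zeta')\mapsto(-\zeta,-\zeta')$, and $\Delta$ is even in $\bm R$. So the kernel of $8\pi\A^\circ_\epsilon$ at $(s,s\pm h)$ is $S(h\ob_{\pm h})+\iint\Phi_h(p_\pm)\,d\zeta\,d\zeta'$. By Lemma \ref{straight},
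\begin{equation}\label{match}
2\int_\eta^\infty\iint\Phi_h(p)\,d\zeta\,d\zeta'\,dh=\Lambda_\eta+o(1)\qquad(\eta\to0).
\end{equation}
Subtracting \eqref{limit} therefore gives
\begin{equation}\label{represent}
8\pi(\A^\circ_\epsilon-\A_\epsilon)\bg=\int_0^{1/2}\iint\bm Y_h\,d\zeta\,d\zeta'\,dh-2\Big(\int_{1/2}^\infty\iint\Phi_h(p)\,d\zeta\,d\zeta'\,dh\Big)\bg .
\end{equation}
For $h\ge h_0$ the matrices appearing here are $O(\epsilon^2h^{-3})$. This range contributes $O(\epsilon^2\norm{\bg})$ in $L^2$.

Let $h\le h_0$ and $\ell=h+\epsilon\abs{\zeta-\zeta'}$. A perturbation of $p$ of size $Ch$ moves the points $hp^1\pm\epsilon(p^3-p^2)$ by at most $Ch(h+\epsilon)$. If $h_0$ and $\epsilon_0$ are small, these points thus stay at distance at least $\ell/2$ from the origin.

If $h\ge8\epsilon$, write $\Phi_h=h^{-1}\Delta(p^1,\epsilon(p^3-p^2)/h)$. Since $\Delta$ vanishes to second order at $\bz=0$, we may take $b_1,b_2\le C\epsilon^2h^{-3}$.

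If $h<8\epsilon$, homogeneity gives $b_1\le C(h^{-1}+\epsilon\ell^{-2})$ and $b_2\le C(h^{-1}+\epsilon^2\ell^{-3})$. Their means over $\zeta,\zeta'$ are at most $C/h$ and $C\epsilon/h^2$.

In both cases the means satisfy
\begin{equation}\label{means}
\overline{b_1}\le\frac{C\epsilon^2}{h(h+\epsilon)^2},\qquad \overline{b_1}+\overline{b_2}\le\frac{C\epsilon^2}{h^2(h+\epsilon)}.
\end{equation}
Hence $\int_0^{h_0}\overline{b_1}\,h\,dh\le C\epsilon$ and $\int_0^{h_0}(\overline{b_1}+\overline{b_2})h^2\,dh\le C\epsilon^2L$. Lemma \ref{pairing} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{gap}}\label{sec:gap}
Take $\abs V=1$. Define the matrix $N(s)$ by $N\bm a=(\bga\cdot\bm a)\be+\beta\,\be\times\bm a$, so that $N\be=0$. We first identify the flow inside the fiber.

\begin{lemma}\label{inside}
We have $\norm{\nabla\bw-N}_{L^2(\Sigma_\epsilon)}+\epsilon^{-1}\norm{\bw-NEy}_{L^2(\Sigma_\epsilon)}\le C\epsilon\tau_\epsilon$.
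\end{lemma}
\begin{proof}
\emph{Step 1: reduction to the centerline.} Fix a unit vector $\bm a$ and let $\Psi=\p_{\bm a}S$, which is odd and homogeneous of degree $-2$. At $\bx=\X(s)+E(s)y$ with $\abs y<\epsilon$,
\[
8\pi\p_{\bm a}\bu_{\bg}=-\int_{-1/2}^{1/2}\int\Psi(h\ob_h+\bz)\bg(s+h)\,d\zeta\,dh,\qquad \bz=\epsilon E(s+h)\zeta-E(s)y .
\]
Let $\bz_0=E(s)(\epsilon\zeta-y)$ and $b=\abs{\epsilon\zeta-y}$. By Lemma \ref{straight}, $\int_{-1/2}^{1/2}\int\Psi(h\be+\bz_0)\,d\zeta\,dh=O(1)$. Since also $\Psi(h\be)$ is odd in $h$,
\begin{equation}\label{split}
8\pi\p_{\bm a}\bu_{\bg}=-\bm J-\int_{-1/2}^{1/2}\int\bm Z\,d\zeta\,dh+O(\abs{\bg(s)}),\qquad \bm J=\int_{4\epsilon<\abs h<1/2}\Psi(h\ob_h)\bg(s+h)\,dh,
\end{equation}
where
\[
\bm Z=\begin{cases}\Psi(h\ob_h+\bz)\bg(s+h)-\Psi(h\be+\bz_0)\bg(s),&\abs h\le4\epsilon,\\[2pt]
\big[\Psi(h\ob_h+\bz)-\Psi(h\ob_h)\big]\bg(s+h)-\big[\Psi(h\be+\bz_0)-\Psi(h\be)\big]\bg(s),&\abs h>4\epsilon.\end{cases}
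\]
We estimate $\bm Z$ in $L^2(ds)$ for fixed $y,\zeta,h$, using
\[
\abs{h\ob_h-h\be}\le Ch^2,\qquad \abs{\bz-\bz_0}\le C\epsilon\abs h,\qquad \abs{h\be+\bz_0}^2=h^2+b^2 .
\]
For $\abs h\le4\epsilon$, the mean value theorem and \eqref{diffs} give $\norm{\bm Z}\le C\epsilon\abs h(\abs h+b)^{-3}\norm{\bg}_{H^1}$. For $4\epsilon<\abs h\le h_0$, write the first bracket as $\int_0^1\nabla\Psi(h\ob_h+t\bz)[\bz]\,dt$, and similarly the second. Each is $O(\epsilon\abs h^{-3})$, and they differ by $O(\epsilon h^{-2})$. Thus $\norm{\bm Z}\le C\epsilon h^{-2}\norm{\bg}_{H^1}$. This also holds for $\abs h>h_0$, where each bracket is $O(\epsilon)$. It follows that
\[
\iint\norm{\bm Z}\,d\zeta\,dh\le C\norm{\bg}_{H^1}\Big(1+\int\frac\epsilon b\,d\zeta\Big)\le C\norm{\bg}_{H^1}\log\frac{2\epsilon}{\epsilon-\abs y}.
\]
The logarithm has bounded mean square over the disk $\abs y<\epsilon$. Therefore $8\pi\p_{\bm a}\bu_{\bg}+\bm J$ is $O(\epsilon/L)$ in $L^2(\Sigma_\epsilon)$.

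\emph{Step 2: evaluation of $\bm J$.} We have $\Psi(h\ob_h)={\rm sgn}(h)h^{-2}\Psi(\ob_h)$ and, in $L^2(\T)$,
\[
\Psi(\ob_h)\bg(\cdot+h)=\Psi(\be)\bg+\Psi(\be)\big(\bg(\cdot+h)-\bg\big)+\nabla\Psi(\be)[\ob_h-\be]\,\bg+O(h^2\norm{\bg}_{H^1}).
\]
The first term integrates to zero. Integrating $\bg(\cdot+h)-\bg$ and $\ob_h-\be$ against ${\rm sgn}(h)h^{-2}dh$ applies to $\bg'$ and $\bk$ the multipliers
\[
2\int_{4\epsilon}^{1/2}\frac{\sin\xi h}{\xi h}\frac{dh}h\qquad\text{and}\qquad\int_{4\epsilon}^{1/2}\frac{2(1-\cos\xi h)}{(\xi h)^2}\frac{dh}h .
\]
By Lemma \ref{logs}(a), these differ from $M_\epsilon$ and $\frac12M_\epsilon$ by bounded operators. Using Corollary \ref{cor}, Lemma \ref{logs}(c) and Lemma \ref{approx}, we obtain in $L^2(\T)$
\[
\bm J=\Psi(\be)M_\epsilon\bg'+\tfrac12\nabla\Psi(\be)[M_\epsilon\bk]\,\bg+O(1/L)=8\pi\big(\Psi(\be)\bphi'+\tfrac12\nabla\Psi(\be)[\bk]\,\bphi\big)+O(\tau_\epsilon).
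\]
So $\nabla\bu_{\bg}=G(s)+O(\epsilon\tau_\epsilon)$ in $L^2(\Sigma_\epsilon)$, where
\[
G\bm a=-\p_{\bm a}S(\be)\bphi'-\tfrac12\p_{\bm a}\p_{\bk}S(\be)\bphi .
\]

\emph{Step 3: computation of $G$.} By homogeneity, $\p_{\be}S(\be)=-P$ and $\p_{\be}\p_{\bk}S(\be)=-2P'$. Hence $G\be=(P\bphi)'=\bom\times\be$. For $\bm a\perp\be$,
\[
\p_{\bm a}S(\be)=\bm a\be\tr+\be\bm a\tr,\qquad \p_{\bm a}\p_{\bk}S(\be)=\bm a\bk\tr+\bk\bm a\tr-(\bk\cdot\bm a)(\I+3\be\be\tr).
\]
Write $\U=U_t\be+\U_\perp$ with $\U_\perp\perp\be$. Then $\bphi=\frac12U_t\be+\U_\perp$ and $\bphi'=\bom\times\be-\frac12(\U\cdot\bk)\be-\frac12U_t\bk$. Substituting,
\begin{align*}
G\bm a&=-\big(\bm a\cdot(\bom\times\be)\big)\be+\tfrac32U_t(\bk\cdot\bm a)\be+\tfrac12\big[(\bk\cdot\bm a)\U_\perp-(\U_\perp\cdot\bm a)\bk\big]\\
&=\big[\bom\times\bm a-(\bom\cdot\be)\be\times\bm a\big]+(\bga\cdot\bm a)\be+\tfrac12\big((\be\times\bk)\cdot\U\big)\be\times\bm a\\
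&=\bom\times\bm a+N\bm a .
\end{align*}
This proves the gradient estimate.

Finally, $[\bw]=(\A^\circ_\epsilon-\A_\epsilon)\bg-\bd$ is $O(\epsilon/L)$ in $L^2(\T)$, by Lemmas \ref{approx} and \ref{ring}. On each cross section, $\bw-NEy-[\bw]$ has mean zero on the boundary circle. The Poincar\'e inequality on disks of radius $\epsilon$ now gives the remaining estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Unless stated otherwise, norms in this proof are those of $L^2(\R^3)$. Mollify $E\tr\bga$ and $\beta$ at scale $\sqrt\epsilon$. This gives $\wt\bga\perp\be$, $\wt\beta$, and a corresponding matrix $\wt N$, with
\[
\abs{\wt N}\le C,\qquad\abs{\wt N'}\le C\epsilon^{-1/2},\qquad\norm{\wt N-N}_{L^2(\T)}\le C\big(\sqrt\epsilon+\mu(\sqrt\epsilon)\big)\le C\tau_\epsilon .
\]
The last step uses that $\mu$ is nondecreasing. Let $\psi$ be a smooth cutoff, equal to $1$ on $[0,r_0/4]$ and to $0$ beyond $r_0/2$, and define
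\[
\bw_0=\psi(\abs y)\min\{1,\epsilon^2/\abs y^2\}\,\wt N(s)E(s)y .
\]
Then $\abs{\p_s\bw_0}\le C\epsilon^{3/2}(\abs y+\epsilon)^{-1}$ and $\abs{\nabla_y\bw_0}\le C\epsilon^2(\abs y+\epsilon)^{-2}$. By \eqref{coords},
\begin{equation}\label{small}
\norm{\nabla\bw_0\,\be}+\big\|\abs y\nabla_y\bw_0\big\|\le C\epsilon^{3/2}L^{1/2}\le C\epsilon\tau_\epsilon .
\end{equation}
On each cross section, the component of $\bw_0$ normal to $\be$ is a radial function times $\be\times Ey$, so it has zero planar divergence. Thus \eqref{small} gives $\norm{\div\bw_0}\le C\epsilon\tau_\epsilon$.

The functions $\min\{1,\epsilon^2/\abs y^2\}y_j$, $j=1,2$, are harmonic for $\abs y>\epsilon$. Their gradients are orthogonal in $L^2(\R^2)$, and each has Dirichlet integral $2\pi\epsilon^2$. The cutoff changes these integrals by $O(\epsilon^4)$. The squared Frobenius norm of $\wt NE$ is $\abs{\wt\bga}^2+2\wt\beta^2$, so by \eqref{coords} and \eqref{small},
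\begin{equation}\label{energy}
\norm{\nabla\bw_0}^2=\epsilon^2\big(V\cdot\sQ V+O(\tau_\epsilon)\big).
\end{equation}

We next correct $\bw_0$ to an extension of $\bw$. By Lemma \ref{inside}, the field $\bm b=\bw-\bw_0$ on $\Sigma_\epsilon$ satisfies $\norm{\nabla\bm b}_{L^2(\Sigma_\epsilon)}+\epsilon^{-1}\norm{\bm b}_{L^2(\Sigma_\epsilon)}\le C\epsilon\tau_\epsilon$. Extend it by the reflection $y\mapsto\epsilon^2y/\abs y^2$ at fixed $s$, and cut it off between $\abs y=\epsilon$ and $\abs y=2\epsilon$. The extension has $\norm{\nabla\bm b}\le C\epsilon\tau_\epsilon$. The field $\bw_0+\bm b$ is compactly supported in $\{\abs y<r_0\}$ and equals the divergence-free field $\bw$ in $\Sigma_\epsilon$. Its divergence therefore has mean zero on $G_\epsilon$, and has norm $O(\epsilon\tau_\epsilon)$. Subtracting the field given by Lemma \ref{bog}, we obtain $\bw_1\in\mathcal H$ with
\begin{equation}\label{w1}
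\bw_1=\bw\text{ in }\Sigma_\epsilon,\qquad\norm{\nabla(\bw_1-\bw_0)}\le C\epsilon\tau_\epsilon .
\end{equation}
Hence $\D(\bw)\le\norm{\nabla\bw_1}^2$.

Any other competitor has the form $\bw_1+\bz$, with $\bz\in\mathcal H$ vanishing in $\Sigma_\epsilon$. By \eqref{w1}, \eqref{coords} and \eqref{small}, followed by an integration by parts in $y$,
\[
\int\nabla\bw_1:\nabla\bz\,d\bx=-\int_\T\int_{\abs y>\epsilon}\Delta_y\bw_0\cdot\bz\,dy\,ds+O(\epsilon\tau_\epsilon\norm{\nabla\bz}).
\]
For $\abs y>\epsilon$, only the cutoff contributes to $\Delta_y\bw_0$, so $\Delta_y\bw_0=O(\epsilon^2)$. By the Sobolev inequality, the first term on the right is $O(\epsilon^2\norm{\nabla\bz})$. Consequently
\[
\norm{\nabla(\bw_1+\bz)}^2\ge\norm{\nabla\bw_1}^2-C\epsilon\tau_\epsilon\norm{\nabla\bz}+\norm{\nabla\bz}^2\ge\norm{\nabla\bw_1}^2-C\epsilon^2\tau_\epsilon^2 .
\]
Since $\tau_\epsilon\le C$, the lemma follows from \eqref{energy} and \eqref{w1}.
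\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{post}}\label{sec:proofs}
With $\bg$ and $\bd$ as in Lemma \ref{approx}, define an auxiliary symmetric matrix by
\[
V\cdot\sR^{\rm a}V=2\ip{\bg,\U}-\ip{\bg,\A_\epsilon\bg}=\ip{\bg,\U}+\ip{\bg,\bd}.
\]
Identity \eqref{identity} and Lemmas \ref{approx}--\ref{gap} give
\begin{equation}\label{Ra}
\sR^{\rm r}=\sR^{\rm a}+\epsilon^2\big(\sQ+O(\tau_\epsilon)\big),\qquad \sR^{\rm a}=L^{-1}\sR_0+O(L^{-2}).
\end{equation}
By Lemma \ref{rigidnorm}, $\sR_0\ge1/C$. Hence any matrix $\sR=\sR^{\rm a}+O(\epsilon^2)$, including $\sR^{\rm r}$, is invertible, with
\begin{equation}\label{inverse}
\sR^{-1}=L\sR_0^{-1}+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\wt\A=\A_\epsilon+r_\epsilon$, and define $\sR^{\rm s}$ by $V\cdot\sR^{\rm s}V=\ip{\U,\wt\A^{-1}\U}$. Problem \eqref{SBrigid} is equivalent to $\bff^{\rm s}=\wt\A^{-1}(\bv^{\rm s}+\bom^{\rm s}\times\X)$ together with $\sR^{\rm s}V^{\rm s}=W$. Put $\wt\bd=\U-\wt\A\bg=\bd-r_\epsilon\bg$. By \eqref{adm} and Lemma \ref{approx}, $\norm{\wt\bd}\le C\epsilon\abs V/L$. By symmetry of $\wt\A$,
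\[
V\cdot\sR^{\rm s}V=V\cdot\sR^{\rm a}V-\ip{\bg,r_\epsilon\bg}+\ip{\wt\bd,\wt\A^{-1}\wt\bd}=V\cdot\sR^{\rm a}V+O(\epsilon^2/L)\abs V^2 .
\]
With \eqref{Ra}, this is the first formula in \eqref{exact}. By \eqref{inverse}, $\sR^{\rm s}$ is invertible, so \eqref{SBrigid} is uniquely solvable and $\abs{V^{\rm s}}\le CL\abs W$. Taking $V=V^{\rm s}$, we get $\norm{\bff^{\rm s}}=\norm{\bg+\wt\A^{-1}\wt\bd}\le C\abs W$. The identity
\[
V^{\rm s}-V^{\rm r}=(\sR^{\rm s})^{-1}(\sR^{\rm r}-\sR^{\rm s})(\sR^{\rm r})^{-1}W
\]
and \eqref{inverse} give the second formula in \eqref{exact}, and hence \eqref{apriori}. Positivity of $\sQ$ is Lemma \ref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{post}]
Let $\U,\bg$ correspond to $V^{\rm s}$, and let $\wh\U,\wh\bg,\wh\bd$ correspond to a unit vector $\wh V$. Polarizing the definition of $\sR^{\rm a}$ and inserting $\U=\A_\epsilon\bff^{\rm s}+r_\epsilon\bff^{\rm s}$, we find
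\[
\wh V\cdot\sR^{\rm a}V^{\rm s}=\ip{\wh\bg,\U}+\ip{\bg,\wh\bd}=\ip{\wh\U,\bff^{\rm s}}-\ip{\wh\bd,\bff^{\rm s}}+\ip{\wh\bg,r_\epsilon\bff^{\rm s}}+\ip{\bg,\wh\bd}.
\]
Here $\ip{\wh\U,\bff^{\rm s}}=\wh V\cdot W=\wh V\cdot\sR^{\rm r}V^{\rm r}$. Lemma \ref{approx} and \eqref{Ra} thus yield
\[
\abs{\sR^{\rm r}(V^{\rm s}-V^{\rm r})}\le C\epsilon^2\abs{V^{\rm s}}+CL^{-1}\big(\epsilon^2\norm{\bff^{\rm s}}_{H^1}+\norm{r_\epsilon\bff^{\rm s}}_{H^{-1}}\big).
\]
Apply \eqref{inverse}, use $\abs{V^{\rm s}}\le\abs{V^{\rm s}-V^{\rm r}}+CL\abs W$, and absorb the term $C\epsilon^2L\abs{V^{\rm s}-V^{\rm r}}$.
\end{proof}

\section{Regularizations}\label{regs}
\subsection{Regularized kernels}
Let $\Pi_t=\be\be\tr$ and $\Pi_n=\I-\Pi_t$. Consider operators of the form
\begin{equation}\label{class}
\begin{gathered}
8\pi(\A_\epsilon+r_\epsilon)\bff=(a_n\Pi_n+a_t\Pi_t)\bff+\int_\T\epsilon^{-1}\mathcal K(\bm R/\epsilon)\bff(s')\,ds',\\
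\mathcal K(\bx)=\alpha_n(\abs{\bx})\Big(\I-\frac{\bx\bx\tr}{\abs{\bx}^2}\Big)+\alpha_t(\abs{\bx})\frac{\bx\bx\tr}{\abs{\bx}^2}.
\end{gathered}
\end{equation}
We assume that $\alpha_n,\alpha_t\in C^2(0,\infty)$ are bounded and that
\begin{equation}\label{decay}
\abs{\p_r^k(\alpha_n-1/r)}+\abs{\p_r^k(\alpha_t-2/r)}\le Cr^{-1-k}(1+r)^{-2},\qquad k=0,1,2 .
\end{equation}
The constants $a_n,a_t$ are fixed by requiring that, as $H\to\infty$,
\begin{equation}\label{normal}
a_n+2\int_0^H\alpha_n\,dr=2\log2H+1+o(1),\qquad a_t+2\int_0^H\alpha_t\,dr=4\log2H-2+o(1).
\end{equation}
On a straight line, \eqref{class} has the symbols $m_j(z)=a_j+2\int_0^\infty\alpha_j(r)\cos(zr)\,dr$, where $j=n,t$ and $z=\epsilon\abs\xi>0$. Their positivity is enough for admissibility on every curve.

\begin{proposition}\label{kernels}
Under these assumptions, the last two bounds in \eqref{adm} hold. If also $m_n,m_t\ge c_0>0$, then $8\pi(\A_\epsilon+r_\epsilon)\ge c_0/2$ for $\epsilon\le\epsilon_0$, so $r_\epsilon$ is admissible.
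\end{proposition}
\begin{proof}
Repeat the proof of Lemma \ref{ring} with $p=\be$, $p_\pm=\ob_{\pm h}$ and $\Phi_h(p)=\epsilon^{-1}\mathcal K(hp/\epsilon)-S(hp)$. By \eqref{normal}, relation \eqref{match} holds once $a_n\Pi_n+a_t\Pi_t$ is added to its left side. Therefore \eqref{represent} holds for $8\pi r_\epsilon\bg$. By \eqref{decay}, $b_1,b_2\le C\epsilon^2h^{-1}(h+\epsilon)^{-2}$, which implies \eqref{means}. This proves the first claim.

For the second, let $\eta\le h_0$ and $\chi(h)=(1-\abs h/\eta)_+$. Split the kernel into a near part and a far part using $\chi$ and $1-\chi$. Since $\abs{\alpha_j}\le C/r$ and $\abs{\alpha_j'}\le C/r^2$, for $\abs h\le\eta$ we have
\[
\epsilon^{-1}\mathcal K(h\ob_h/\epsilon)=\sum_{j=n,t}\epsilon^{-1}\alpha_j(\abs h/\epsilon)\,\Pi_j(s)\Pi_j(s+h)+O(1).
\]
The local term and the near part thus have quadratic form $\sum_j\ip{\Pi_j\bff,\wt m_j(D)\Pi_j\bff}+O(\eta)\norm{\bff}^2$, where
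\[
\wt m_j(\xi)=a_j+\int_\R\chi(h)\,\epsilon^{-1}\alpha_j(\abs h/\epsilon)\cos(\xi h)\,dh .
\]
Fix $\eta$ so that the $O(\eta)$ term is at most $c_0/8$. The function $\chi$ has nonnegative Fourier transform and $\chi(0)=1$. By Plancherel's theorem, $\wt m_j(\xi)$ is an average of values of $m_j$, so $\wt m_j\ge c_0$. Moreover, for fixed $\xi$, \eqref{decay} shows that $\wt m_j(\xi)\to\infty$ as $\epsilon\to0$.

The far kernel is bounded and Lipschitz in $s'$, uniformly in $\epsilon$. Its quadratic form is therefore at most
\[
C_\eta\norm{\bff}\norm{\bff}_{H^{-1}}\le\frac{c_0}8\norm{\bff}^2+C'_\eta\sum_j\norm{\Pi_j\bff}_{H^{-1}}^2
\]
in absolute value. For small $\epsilon$ we have $\wt m_j(\xi)-C_\eta'\ip\xi^{-2}\ge3c_0/4$ for all $\xi$, and the claim follows.
\end{proof}

Let $K_0,K_1$ be the modified Bessel functions. For \eqref{delta}, we have $\alpha_t=2\alpha_n=2(r^2+\delta^2)^{-1/2}$. Conditions \eqref{decay} and \eqref{normal} hold, and
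\[
m_n=1+2\log\delta+2K_0(\delta z),\qquad m_t=-2+4\log\delta+4K_0(\delta z).
\]
So \eqref{delta} is admissible for all $\delta>\sqrt e$.

The closed loop model of Andersson et al.\ \cite{ACOOT}, with parameter $\delta>1$, has $a_n=a_t=2\log\delta$ and
\[
\alpha_n=\frac1{(r^2+\delta^2)^{1/2}}+\frac1{2(r^2+1)^{3/2}},\qquad \alpha_t=\alpha_n+\frac{r^2}{(r^2+1)^{3/2}}-\frac{3r^2}{2(r^2+1)^{5/2}}.
\]
Again \eqref{decay} and \eqref{normal} hold. Now
\[
m_n=2\log\delta+2K_0(\delta z)+zK_1(z),\qquad m_t=2\log\delta+2K_0(\delta z)+(2+z^2)K_0(z)-2zK_1(z).
\]
The inequality $K_1(z)/K_0(z)\le1+1/(2z)$ from \cite{MOinverse} shows that both exceed $2\log\delta$. This model is therefore admissible too.

\begin{remark}
The example in \cite[Section 6]{MOrigid} has $(a_n,a_t)=(1,0)$. It satisfies \eqref{normal} when the second term of its kernel is read as $\bm R\bm R\tr(\abs{\bm R}^2+\epsilon^2)^{-3/2}$, which is the expression used in the proof there. Its symbol $m_t=4K_0(z)-2zK_1(z)$ changes sign, so only the first part of Proposition \ref{kernels} applies. By polarization, that part gives $\norm{r_\epsilon\bff}_{H^{-1}}\le C\epsilon^2L\norm{\bff}_{H^1}$. Theorem \ref{post} then bounds the error by $C\epsilon^2(L^2\abs W+L\norm{\bff^{\rm s}}_{H^1})$.
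\end{remark}

\subsection{Proof of Theorem \ref{unreg}}
By Lemma \ref{structure},
\[
4\pi\A_\epsilon=(L-\cT)P,\qquad \cT=\log\ip D-\tfrac12BP^{-1},
\]
and $\cT$ does not depend on $\epsilon$. Since $\A_\epsilon$ is symmetric, $\cT$ is symmetric on $H^1$ for the equivalent inner product $(\bm a,\bm b)_*=\ip{\bm a,P^{-1}\bm b}$ on $L^2$. It is a bounded perturbation of $\log\ip D$, for which $H^1$ is a core. Hence $\cT\pm it$ and $\cT+t$ have compact inverses on $L^2$ for all large $t>0$. It follows that $\cT$ is self-adjoint on the domain of $\log\ip D$, with an orthonormal eigenbasis $\bm\psi_j$ and eigenvalues $\lambda_j\to+\infty$.

If $(L-\cT)\bq\in H^1$, then $\bq\in H^1$. Indeed, for large $t$ the operator $\max\{\log\ip D,t\}-L-\frac12BP^{-1}$ has a Neumann series inverse on both $L^2$ and $H^1$, and it differs from $\cT-L$ by a smoothing operator.

Let $\Pi_\lambda$ be the spectral projection of $\cT$ onto $[\lambda,\infty)$, and let $C_1=1+\frac12\norm{BP^{-1}}_{H^1\to H^1}$. We claim that
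\begin{equation}\label{local}
\norm{\Pi_\lambda\bff}_*\le Ce^{-\lambda}\norm{\bff}_{H^1}\qquad(\lambda\ge C_1).
\end{equation}
The operator $\cT_\lambda=\min\{\log\ip D,\lambda-C_1\}-\frac12BP^{-1}$ has norm at most $\lambda-1$ on $H^1$. Also $\norm{(\cT-\cT_\lambda)\bff}_*\le Ce^{-\lambda}\norm{\bff}_{H^1}$. If $\nu$ is the best constant in $\norm{\Pi_\lambda\bff}_*\le\nu\norm{\bff}_{H^1}$, then
\[
\lambda\norm{\Pi_\lambda\bff}_*\le\norm{\Pi_\lambda\cT\bff}_*\le\big((\lambda-1)\nu+Ce^{-\lambda}\big)\norm{\bff}_{H^1}.
\]
Thus $\lambda\nu\le(\lambda-1)\nu+Ce^{-\lambda}$, which is \eqref{local}.

\emph{Proof of (a).} Suppose $L$ is not an eigenvalue. Then $\A_\epsilon\bff=\U$ has a unique solution in $H^1$, and we define $V\cdot\sR^{\rm s}V=\ip{\U,\bff}$. Fix $V$ with $\abs V\le2$, and expand
\[
\U=\sum c_j\bm\psi_j,\qquad P\bg=4\pi\sum g_j\bm\psi_j,\qquad\bd=\sum d_j\bm\psi_j .
\]
Then $d_j=c_j-(L-\lambda_j)g_j$, and
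\[
V\cdot(\sR^{\rm s}-\sR^{\rm a})V=4\pi\sum_j\Big(\frac{c_j^2}{L-\lambda_j}-2c_jg_j+(L-\lambda_j)g_j^2\Big)=4\pi\sum_j\frac{d_j^2}{L-\lambda_j}.
\]
Let $k\le L<k+1$ with $k\in\Z$, and let $J_k=\{j:k-1\le\lambda_j\le k+2\}$. The terms with $j\notin J_k$ contribute at most $C\norm{\bd}^2\le C\epsilon^2/L^2$. Since $\U\in H^2$, we have $\norm{\cT\U}_{H^1}\le C$. Applying \eqref{local} to $\cT\U$ and to $P\bg$ gives $\sum_{J_k}(c_j^2+g_j^2)\le Ce^{-2k}/k^2$. Therefore
\[
V\cdot(\sR^{\rm s}-\sR^{\rm a})V=4\pi\sum_{j\in J_k}\frac{c_j^2}{L-\lambda_j}+O(\epsilon^2/L^2).
\]
The $c_j$ do not depend on $L$. By the Boole--Loomis lemma \cite{loomis}, the set of real $L$ for which $\abs{\sum_{J_k}c_j^2/(L-\lambda_j)}>t$ has measure $2t^{-1}\sum_{J_k}c_j^2$. For $t=e^{-2k}k^{-1/2}$, this measure is at most $Ck^{-3/2}$.

Remove from each interval $[k,k+1)$ the eigenvalues and these sets, with $V$ ranging over the coordinate vectors of $\R^6$ and their pairwise sums. Let $\mathcal Z$ consist of the radii $e^{-L}$ removed in this way. Summing over $k$ gives the stated bound on $\mathcal Z$. For the other radii, $\sR^{\rm s}=\sR^{\rm a}+O(\epsilon^2L^{-1/2})$, and we conclude from \eqref{Ra} and \eqref{inverse} as in the proof of Theorem \ref{main}.

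\emph{Proof of (b).} Let $\Pi$ be the $*$-orthogonal projection onto the six-dimensional space of functions $\U$. The operator $\Pi\cT\Pi+(1-\Pi)\cT(1-\Pi)$ differs from $\cT$ by a bounded symmetric operator of finite rank, and it commutes with $\Pi$. So it has eigenvectors $\bq\in\ker\Pi$ with arbitrarily large eigenvalues. If $L$ is such an eigenvalue, then $(L-\cT)\bq$ lies in the range of $\Pi$. Thus $\bff^{\rm s}=P^{-1}\bq$ belongs to $H^1$, and $\A_\epsilon\bff^{\rm s}$ is a rigid velocity. Finally, $\ip{\bff^{\rm s},\U}=(\bq,\U)_*=0$ for all $V$, which means that $W=0$. \qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{positive}}
All identities hold almost everywhere. We have $\U'=\bom\times\be$ and $(\U\cdot\be)'=\U\cdot\bk$. Since $(\U\cdot\be)\bk=0$, the function $(\U\cdot\be)^2$ is constant. A closed curve has $\bk\ne0$ on a set of positive measure, so this constant is zero. Hence $\U\cdot\be=0$ and $\U\cdot\bk=0$.

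Let $a=\bom\cdot\be$. The condition $\beta=0$ says that $\bk\cdot(\U\times\be)=2a$. As $\bk$ is orthogonal to both $\U$ and $\be$, we obtain
\[
\abs{\U}^2\bk=2a\,\U\times\be .
\]
Taking the inner product with $\bom$ gives $\abs{\U}^2a'=-2a\,\U\cdot\U'$, so $a\abs{\U}^2$ is constant. The function $a$ has mean zero, so it vanishes somewhere, and the constant is zero. It follows that $\abs{\U}^4\bk=0$.

Thus $\U''=\bom\times\bk$ vanishes wherever $\U\ne0$. It also vanishes almost everywhere on $\{\U=0\}$, because $\U\in W^{2,\infty}$. By periodicity, $\U$ is constant. Since $\U=0$ on a set of positive measure, $\U\equiv0$, and $V=0$ by Lemma \ref{rigidnorm}. \qed

\subsection{Proof of Lemma \ref{rigidnorm}}
The $H^2$ bound is immediate. For the other bound, $\bom\cdot\be$ has a zero, so $\abs{\bom\cdot\be}\le\abs{\bom}/2$ on an interval of length $1/C$. Therefore
\[
\abs{\bom}^2\le C\norm{\bom\times\be}^2=-C\ip{\U,\U''}\le C\abs{\bom}\norm{\U}.
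\]
Finally, $\abs{\bv}\le\norm{\U}+\abs{\bom}$. \qed

\subsection{Proof of Lemma \ref{bog}}
A bounded domain $G$ is a John domain with constant $c$ if every point can be joined to a fixed center by a path $\sigma$, parameterized by arclength, with ${\rm dist}(\sigma(t),\p G)\ge ct$. On such a domain, every $q\in L^2$ of mean zero equals $\div\bz$ for some $\bz\in H^1_0(G)$ with $\norm{\nabla\bz}_{L^2}\le C(c)\norm q_{L^2}$ \cite{ADM,DRS}.

In $G_\epsilon$, the distance to the boundary is $\min\{\abs y-\epsilon,r_0-\abs y\}$. Join a given point radially to the surface $\abs y=r_0/2$. Then continue within that surface to a fixed center, along a path of length at most $C$. For $\epsilon\le r_0/4$, this gives a John constant independent of $\epsilon$. \qed

\end{document}
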